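\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rbl}{\mathcal{R}_{\text{BL}}}
\newcommand{\Rtl}{\mathcal{R}_{\text{TL}}}
\newcommand{\Ruh}{\mathcal{R}_{\text{UH}}}
\newcommand{\Rst}{\mathcal{R}_{\text{ST}}}

\title{Shallow Hitting Sets by Merging Slabs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Hypergraphs}
\keywords{geometric hypergraphs, shallow hitting sets, polychromatic colorings}

\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a finite point set and $\Rcal$ a family of geometric ranges.
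A $t$-shallow hitting set is a subset of $V$ that has between $1$ and $t$ points in every range containing exactly $m$ points of $V$.
Planken and Ueckerdt proved that such sets exist, with $t$ independent of $V$ and $m$, for axis-aligned strips in $\Rbb^d$, for bottomless rectangles, for bottomless and topless rectangles together, and for unit-height rectangles.

We give a short, self-contained proof of all four statements.
The hardest step of the original proof, a sweep that splits intervals subject to seven invariants, is replaced by two simple passes.
Going down, we merge neighboring slabs that have few points left.
Going up, we select points greedily.
This also lowers $t$ from $21$ to $17$ for bottomless and topless rectangles, and from $63$ to $37$ for unit-height rectangles.
The corresponding bounds for polychromatic $k$-colorings drop from $6k-3$ to $5k-2$ and from $12k-7$ to $10k-5$.
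\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study hypergraphs whose vertices are points in $\Rbb^d$ and whose hyperedges are cut out by the members of a \emph{range family} $\Rcal$, that is, a family of subsets of $\Rbb^d$.
The following families concern us:
\begin{itemize}
    \item $\Rst$, the axis-aligned strips $\{x \in \Rbb^d \mid a \leq x_i \leq b\}$ with $1 \leq i \leq d$,
    \item $\Rbl$, the bottomless rectangles $[a,b] \times (-\infty,c]$,
    \item $\Rtl$, the topless rectangles $[a,b] \times [c,\infty)$, and
    \item $\Ruh$, the unit-height rectangles $[a,b] \times [c,c+1]$.
\end{itemize}
A range $R$ \emph{captures} the subset $V \cap R$ of a finite point set $V$.
The hypergraph $\Hcal(V,\Rcal,m)$ has vertex set $V$, and its hyperedges are the $m$-element sets captured by ranges in $\Rcal$.
As in~\cite{PU24}, point sets are in general position: no two points agree in any coordinate.

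\begin{definition}
    A set $X \subseteq V$ is a \emph{$t$-shallow hitting set} of $\Hcal(V,\Rcal,m)$ if every hyperedge contains at least one and at most $t$ points of $X$.
\end{definition}

These sets were introduced as a tool for coloring.
A $k$-coloring of $V$ is \emph{polychromatic} if all $k$ colors appear in each hyperedge, and $m_\Rcal(k)$ denotes the least $m$ for which every $\Hcal(V,\Rcal,m)$ has such a coloring.
For the families above, if one value of $t$ works for all $V$ and $m$, then removing shallow hitting sets one after another gives $m_\Rcal(k) \leq t(k-1)+1$~\cite{KP19}.

\subsection{Related work}

The method goes back to work of Smorodinsky and Yuditsky~\cite{SY12} on halfplanes and was developed by Keszegh and P\'alv\"olgyi~\cite{KP19}.
For our four cases the following is known.

\begin{enumerate}[(1)]
    \item For strips, Planken and Ueckerdt~\cite{PU24} obtain $t = 3\mathrm{e}d(1+o(1))$ by a reduction to their theorem on regular uniform hypergraphs~\cite{PU23}.
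    Alon, Haxell, Milojevi\'c and Verstra\"ete~\cite{AHMV26} recently improved the bound in that theorem from linear to logarithmic, using Beck--Fiala rounding~\cite{BF81} and the Local Lemma.
    \item For bottomless rectangles, $m_{\Rbl}(k) \leq 3k-2$~\cite{A13}.
    One can take $t=10$~\cite{PU24}, but not $t=3$~\cite{BCS23}.
    \item For bottomless and topless rectangles, Chekan and Ueckerdt~\cite{CU22} gave a polynomial bound on $m_{\Rbl\cup\Rtl}(k)$.
    It was improved to $6k-3$ in~\cite{PU24}, where $t=21$ is also proved.
    \item For unit-height rectangles, $t=63$ and $m_{\Ruh}(k) \leq 12k-7$ are derived from (3) in~\cite{PU24}.
\end{enumerate}

The main difficulty lies in (3).
The plan in~\cite{PU24} is to find a shallow hitting set for bottomless rectangles that is also shallow for topless ones.
The set is built by an upward sweep that splits intervals of the $x$-axis, and each split must leave enough points above the points already chosen.
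Ensuring this takes three kinds of points, alive and dead intervals, premarked split points, and seven invariants.
We are not aware of another proof.

\subsection{Our results}

We follow the same plan, but build the intervals in the opposite direction.
We start from vertical slabs with equally many points and only ever \emph{merge} them.
Since no slab is cut, each chosen point automatically has many points above it in its own slab, and no bookkeeping is needed.

\begin{theorem}\label{thm:main}
    For every finite point set $V$ and every $m \geq 1$, the hypergraph $\Hcal(V,\Rcal,m)$ has a $t$-shallow hitting set, where
    \[
        t = \begin{cases}
            6d-3 & \text{if } \Rcal = \Rst \text{ in } \Rbb^d,\\
            10 & \text{if } \Rcal = \Rbl,\\
            17 & \text{if } \Rcal = \Rbl \cup \Rtl,\\
            37 & \text{if } \Rcal = \Ruh.
        \end{cases}
    \]
\end{theorem}

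Each value is at most the one in~\cite{PU24}, and the proofs use no outside results.

\begin{description}
    \item[\cref{sec:strips}] treats strips.
    It applies the rounding argument of Beck and Fiala~\cite{BF81}, used for the same purpose in~\cite{AHMV26}, to the blocks of~\cite{PU24}.
    We claim no new idea here.

    \item[\cref{sec:bottomless}] introduces a greedy selection rule for laminar families (\cref{lem:select}).
    Applied to the intervals that~\cite{PU24} uses for bottomless rectangles, it gives $t=10$ without any marking of points.

    \item[\cref{sec:both}] is the core of the paper.
    It applies the same rule to merged slabs and obtains $t=17$ and $t=37$.
    It also shows that $m_{\Rbl\cup\Rtl}(k) \leq 5k-2$ and $m_{\Ruh}(k) \leq 10k-5$.
    The merging procedure is in essence the one used by Arge, Samoladas and Vitter~\cite{ASV99} to store points for three-sided range queries.
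    Our contribution is its combination with the selection rule.
    The passage to unit-height rectangles through horizontal layers is from~\cite{PU24}.
\end{description}

\subparagraph{Notation.}
For $V \subset \Rbb^2$ with $|V|=n$, let $V_j$ consist of the $j$ lowest points of $V$.
An \emph{interval} is a nonempty set of points that are consecutive in the left-to-right order of $V$.
Every nonempty set captured by a bottomless rectangle has the form $J \cap V_j$ for an interval $J$.
A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\section{Axis-Aligned Strips}
\label{sec:strips}

\begin{theorem}\label{thm:strips}
    For $V \subset \Rbb^d$, the hypergraph $\Hcal(V,\Rst,m)$ has a $(6d-3)$-shallow hitting set.
\end{theorem}
\begin{proof}
    Let $r = \lceil m/2 \rceil$.
    If $r<d$, then $X=V$ works, so assume $r \geq d$.
    Cut each of the $d$ coordinate orders of $V$ into \emph{blocks} of $r$ consecutive points, the last one possibly shorter.
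    Each point lies in $d$ blocks.
    As $2r-1 \leq m \leq 2r$, every hyperedge contains a block of size $r$ and is covered by at most three blocks.
    So it suffices to find a set $X$ with at most $2d-1$ points in every block and at least one point in every block of size $r$.

    Give each point the weight $d/r$.
    Call a point \emph{fractional} if its weight lies strictly between $0$ and $1$, and a block \emph{crowded} if it has more than $d$ fractional points.
    As long as fractional points exist, they outnumber the crowded blocks, by double counting.
    Hence some nonzero vector supported on the fractional points sums to zero on every crowded block.
    Add to the weights the smallest positive multiple of this vector that brings another weight to $0$ or $1$.
    Repeat until no point is fractional, and let $X$ be the set of points of weight $1$.

    A block keeps its total weight while it is crowded.
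    Afterwards at most $d$ of its weights change, each by less than $1$ overall.
    So the number of points of $X$ in a block differs by less than $d$ from the block's initial weight.
    That weight is at most $d$, and equals $d$ for blocks of size $r$.
\end{proof}

\section{Bottomless Rectangles}
\label{sec:bottomless}

From now on $V \subset \Rbb^2$, and $w$ is a positive integer that we choose in each proof.
The \emph{base} $B(I)$ of a set $I \subseteq V$ with $|I| \geq w$ consists of its $w$ lowest points.
Smaller sets have no base.

\begin{lemma}[Selection]\label{lem:select}
    For every laminar family $\Lcal$ of subsets of $V$ there is a set $Y \subseteq V$ with the following properties.
    \begin{description}
        \item[(S1)] Every base of a member of $\Lcal$ contains a point of $Y$.
        \item[(S2)] Every $p \in Y$ is the highest point of $B(I_p)$ for some $I_p \in \Lcal$ that contains no point of $Y$ lower than $p$.
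        \item[(S3)] If $C \in \Lcal$ contains both $p \in Y$ and a lower point of $Y$, then $I_p \subsetneq C$.
    \end{description}
\end{lemma}
\begin{proof}
    Visit the points from bottom to top.
    Put $p$ into $Y$ if it is the highest point of some base $B(I)$, $I \in \Lcal$, that contains no point of $Y$ yet, and set $I_p = I$.
    This gives (S1).
    It also gives (S2), because all points of $I$ lower than $p$ belong to $B(I)$.
    In (S3), the sets $C$ and $I_p$ share $p$, and $C \not\subseteq I_p$ by (S2).
    Laminarity yields $I_p \subsetneq C$.
\end{proof}

We will always count points as follows.
Let $V$ be partitioned into intervals, called \emph{cells}, and let $e \subseteq V$ be nonempty.
The at most two cells containing the leftmost and the rightmost point of $e$ are \emph{outer}, and the cells strictly between them are \emph{inner}.
Together they cover $e$.
If $e = J \cap V_j$ for an interval $J$, then $e \cap C = V_j \cap C$ for every inner cell $C$.
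Since the leftmost point of $e$ lies in no inner cell, the following holds for every integer $a \geq 1$:
\begin{equation}\label{eq:count}
    \text{If $|e| \leq aw$, then at most $a-1$ inner cells contain $w$ or more points of $e$.}\tag{$*$}
\end{equation}

\begin{theorem}\label{thm:bottomless}
    The hypergraph $\Hcal(V,\Rbl,m)$ has a $10$-shallow hitting set.
\end{theorem}
\begin{proof}
    Let $w = \lceil m/4 \rceil$, so that $4w-3 \leq m \leq 4w$, and assume $n \geq m$.
    Starting with $V$, cut every interval with at least $2w$ points into two intervals, its \emph{children}, each receiving $w$ of its $2w$ lowest points.
    Let $\Lcal$ consist of $V$ and all its descendants, and take $Y$ from \cref{lem:select}.

    By (S3), a childless member of $\Lcal$ contains at most one point of $Y$.
    So does every base $B(C)$ with $C \in \Lcal$.
    Indeed, if it contained $p \in Y$ and a lower $q \in Y$, then by (S2) and (S3) the set $B(I_p) \cup \{q\}$ would consist of $w+1$ points of $C$ no higher than $p$, contradicting $p \in B(C)$.

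    Let $e = J \cap V_j$ be a hyperedge, and note that $j \geq m \geq w$.
    Starting with the single cell $V$, replace a cell by its children whenever it has at least $2w$ points in $V_j$.
    Each resulting cell $C$ satisfies $w \leq |C \cap V_j| \leq 2w-1$.
    By (S1), $C \cap V_j$ contains a point of $Y$.
    It contains at most two, since either $C$ is childless or the bases of its two children cover $C \cap V_j$.

    If $e$ avoided $Y$, there would be no inner cell and each outer cell would hold at most $2w-2$ points of $e$, contradicting $m \geq 4w-3$.
    By \eqref{eq:count} there are at most three inner cells, so $|e \cap Y| \leq 2 \cdot (3+2) = 10$.
\end{proof}

\section{Bottomless and Topless Rectangles}
\label{sec:both}

Let $s \in \{2w-1, 2w\}$.
Cut $V$ from left to right into intervals of $s$ points, called \emph{slabs}, the last one possibly smaller.
An interval is \emph{heavy at time $j$} if it has at least $w$ points in $V_j$, and \emph{light at time $j$} otherwise.

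Start with the partition of $V$ into slabs, and for $j = n, n-1, \ldots, 1$ do the following.
\begin{quote}
    While two adjacent cells are both light at time $j$, replace them by their union.
    Call the resulting partition $\Pcal_j$.
\end{quote}
Let $\Lcal$ be the family of all intervals that are cells at some moment of this process.
It is laminar, and each of its members is a union of slabs.

\begin{lemma}[Merging]\label{lem:merge}
    For every $j$ the following hold.
    \begin{description}
        \item[(M1)] No two adjacent cells of $\Pcal_j$ are both light at time $j$.
        \item[(M2)] Every cell of $\Pcal_j$ has at most $s$ points in $V_j$.
        \item[(M3)] Every member of $\Lcal$ properly contained in a cell of $\Pcal_j$ is light at time $j$.
    \end{description}
    Moreover, every bottomless rectangle with at least $2s+w-2$ points of $V$ contains the base of a member of $\Lcal$.
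\end{lemma}
\begin{proof}
    (M1) is the stopping condition, and (M2) and (M3) are trivial for slabs.
    Any other cell of $\Pcal_j$ was formed from two intervals that were light at some time $j' \geq j$, and hence are light at time $j$.
    So it has at most $2w-2 \leq s$ points in $V_j$, and every smaller member of $\Lcal$ inside it lies in one of these two light intervals.

    Now suppose that $e = J \cap V_j$ is nonempty and contains no base of a member of $\Lcal$.
    Then all inner cells of $\Pcal_j$ are light at time $j$, so by (M1) there is at most one.
    An outer cell $C$ holds at most $s-1$ points of $e$, since otherwise (M2) gives $e \supseteq C \cap V_j \supseteq B(C)$.
    Thus $|e| \leq 2(s-1) + (w-1) < 2s+w-2$.
\end{proof}

Applying the selection rule to this family gives the key lemma.

\begin{lemma}\label{lem:key}
    For every $w \geq 1$ there is a set $Y \subseteq V$ such that, for all integers $a \geq 0$,
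    \begin{enumerate}[(i)]
        \item a bottomless rectangle with at least $5w-4$ points of $V$ contains a point of $Y$,
        \item a bottomless rectangle with at most $aw$ points of $V$ contains at most $2a+1$ points of $Y$,
        \item a topless rectangle with at most $aw$ points of $V$ contains at most $a+1$ points of $Y$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Run the merging process with $s = 2w-1$ and apply \cref{lem:select} to $\Lcal$.
    As $2s+w-2 = 5w-4$, part (i) follows from \cref{lem:merge} and (S1).
    In (ii) and (iii), let $e$ be the captured set, which we may assume to be nonempty.

    For (ii), write $e = J \cap V_j$ and use the cells of $\Pcal_j$.
    Each cell $C$ contains at most one point of $Y \cap V_j$.
    Indeed, if $p$ is the higher of two such points, then $I_p$ is heavy at time $j$ by (S2) and properly contained in $C$ by (S3), contradicting (M3).
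    By \eqref{eq:count} at most $a-1$ inner cells are heavy at time $j$, so by (M1) at most $a$ inner cells are light.
    Adding the outer cells gives $|e \cap Y| \leq (a-1)+a+2 = 2a+1$.

    For (iii), use the slabs as cells.
    The slab of a point $p \in Y$ is contained in $I_p$.
    By (S2), it therefore has at most $w-1$ points lower than $p$, and none of them is in $Y$.
    In particular, each slab contains at most one point of $Y$.
    An inner slab has $2w-1$ points, so if it contains some $p \in e \cap Y$, then at least $w$ of its points are at least as high as $p$.
    All of these lie in $e$, because the rectangle is topless and spans the slab.
    By \eqref{eq:count} there are at most $a-1$ such inner slabs.
    Adding the outer slabs gives $|e \cap Y| \leq a+1$.
\end{proof}

The two remaining cases of \cref{thm:main} follow.

\begin{theorem}\label{thm:both}
    The hypergraph $\Hcal(V,\Rbl\cup\Rtl,m)$ has a $17$-shallow hitting set, and $\Hcal(V,\Ruh,m)$ has a $37$-shallow hitting set.
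\end{theorem}
\begin{proof}
    Take $Y$ from \cref{lem:key}, and let $Z$ be the set obtained in the same way with top and bottom exchanged.
    Then $X = Y \cup Z$ meets every bottomless or topless rectangle with at least $5w-4$ points, and has at most $3a+2$ points in every such rectangle with at most $aw$ points.
    For $w = \lceil m/5 \rceil$ we have $5w-4 \leq m \leq 5w$, and $a=5$ proves the first statement.

    For the second, let $w = \lceil m/10 \rceil$, so that $10w-9 \leq m \leq 10w$.
    Construct a set $X$ as above in each \emph{layer} $V \cap (\Rbb \times [z,z+1))$, $z \in \Zbb$, and take the union of these sets.
    A hyperedge captured by $[x_1,x_2] \times [c,c+1]$ is the disjoint union of a set $e_1$, captured by a topless rectangle in layer $\lfloor c \rfloor$, and a set $e_2$, captured by a bottomless rectangle in the next layer.
    The larger of the two has at least $5w-4$ points and is therefore hit.
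    The numbers $a_i = \lceil |e_i|/w \rceil$ satisfy $a_1+a_2 \leq 11$, so the hyperedge contains at most $(3a_1+2)+(3a_2+2) \leq 37$ chosen points.
\end{proof}

The merged slabs also give better colorings.

\begin{theorem}\label{thm:colorings}
    For all $k \geq 1$ we have $m_{\Rbl\cup\Rtl}(k) \leq 5k-2$ and $m_{\Ruh}(k) \leq 10k-5$.
\end{theorem}
\begin{proof}
    Let $w=k$ and $s=2k$.
    Adding points to the right of $V$ preserves all captured sets, so we may assume that every slab has $2k$ points.
    Run the merging process, and note that
    \begin{equation}\label{eq:nested}
        B(I') \cap I \subseteq B(I) \qquad \text{for all } I, I' \in \Lcal \text{ with } I \subseteq I'. \tag{$**$}
    \end{equation}
    We treat the members of $\Lcal$ from largest to smallest and give each base $k$ distinct colors.
    When we reach $I$, any points of $I$ that are already colored lie in bases of members properly containing $I$.
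    By \eqref{eq:nested}, they all lie in the base of the smallest such member, and also in $B(I)$.
    So their colors are distinct, and we give the missing colors to the rest of $B(I)$.

    By \cref{lem:merge}, every bottomless rectangle with at least $5k-2$ points now contains all colors.
    By \eqref{eq:nested}, only the $k$ lowest points of each slab have been colored.
    The same procedure with top and bottom exchanged colors only the $k$ highest points of each slab, and takes care of the topless rectangles.

    For unit-height rectangles, color each layer in this way.
    A rectangle with $10k-5$ points has at least $5k-2$ of them in one layer, where they are captured by a bottomless or topless rectangle.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

All three results on shallow hitting sets for rectangles come from one greedy rule, applied to a suitable laminar family of intervals.
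The merged slabs alone already give $t=11$ for bottomless rectangles, by \cref{lem:key} with $w = \lceil m/5 \rceil$ and $a=5$.
The second family, in \cref{thm:bottomless}, is needed only to reach $10$.
\cref{tab:summary} compares our bounds with those of Planken and Ueckerdt.
We have not revisited their upper and lower bounds of order $k \log d$ for colorings of strips.

\begin{table}[ht]
    \centering
    \begin{tabular}{lcccc}
        \toprule
        & \multicolumn{2}{c}{shallowness $t$} & \multicolumn{2}{c}{upper bound on $m_\Rcal(k)$} \\
        range family $\Rcal$ & \cite{PU24} & here & \cite{PU24} & here \\
        \midrule
        strips in $\Rbb^d$ & $3\mathrm{e}d(1+o(1))$ & $6d-3$ & & \\
        bottomless rectangles & $10$ & $10$ & & \\
        bottomless and topless rectangles & $21$ & $17$ & $6k-3$ & $5k-2$ \\
        unit-height rectangles & $63$ & $37$ & $12k-7$ & $10k-5$ \\
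        \bottomrule
    \end{tabular}
    \caption{The bounds of \cref{thm:main,thm:colorings} and their counterparts in~\cite{PU24}.}
    \label{tab:summary}
\end{table}

The optimal constants for rectangles remain open.
By the lower bound in~\cite{BCS23}, the best $t$ lies between $4$ and $10$ for bottomless rectangles, and between $4$ and $17$ once topless rectangles are added.

\begin{thebibliography}{10}

\bibitem{AHMV26}
N.~Alon, P.~Haxell, A.~Milojevi\'c, and J.~Verstra\"ete.
Spanning subhypergraphs with degree constraints.
arXiv:2609.13002, 2026.

\bibitem{ASV99}
L.~Arge, V.~Samoladas, and J.~S. Vitter.
On two-dimensional indexability and optimal range search indexing.
In \emph{Proc.\ PODS 1999}, pages 346--357.

\bibitem{A13}
A.~Asinowski, J.~Cardinal, N.~Cohen, S.~Collette, T.~Hackl, M.~Hoffmann, K.~Knauer, S.~Langerman, M.~Laso\'n, P.~Micek, G.~Rote, and T.~Ueckerdt.
Coloring hypergraphs induced by dynamic point sets and bottomless rectangles.
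In \emph{Proc.\ WADS 2013}, pages 73--84.

\bibitem{BF81}
J.~Beck and T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{BCS23}
B.~Bursics, B.~Csonka, and L.~Szepessy.
Hitting sets and colorings of hypergraphs.
arXiv:2307.12154, 2023.

\bibitem{CU22}
V.~Chekan and T.~Ueckerdt.
Polychromatic colorings of unions of geometric hypergraphs.
In \emph{Proc.\ WG 2022}, LNCS 13453, pages 144--157.

\bibitem{KP19}
B.~Keszegh and D.~P\'alv\"olgyi.
An abstract approach to polychromatic coloring: shallow hitting sets in ABA-free hypergraphs and pseudohalfplanes.
\emph{Journal of Computational Geometry}, 10:1--26, 2019.

\bibitem{PU23}
T.~Planken and T.~Ueckerdt.
Shallow hitting edge sets in uniform hypergraphs.
arXiv:2307.05757, 2023.

\bibitem{PU24}
T.~Planken and T.~Ueckerdt.
Polychromatic colorings of geometric hypergraphs via shallow hitting sets.
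In \emph{Proc.\ SoCG 2024}, LIPIcs 293, pages 74:1--74:14.
arXiv:2310.19982.

\bibitem{SY12}
S.~Smorodinsky and Y.~Yuditsky.
Polychromatic coloring for half-planes.
\emph{Journal of Combinatorial Theory, Series A}, 119:146--154, 2012.

\end{thebibliography}

\end{document}
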